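\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newcommand{\C}{\mathbb C}
\newcommand{\g}{\mathfrak g}
\newcommand{\V}{\mathcal V}
\newcommand{\E}{\mathcal E}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\hgt}{\operatorname{ht}}

\begin{document}

\title[The Verlinde formula for wild Higgs bundles]{The Verlinde formula for wild Higgs bundles\\ and the modular group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the graded dimension of the quantization of the moduli space of $G$-Higgs bundles on $\mathbb P^1$ with a homogeneous irregular pole, for every simple and simply-connected $G$, every elliptic slope and every positive level. We also allow an additional tame puncture. When $G$ is simply-laced and there is no tame puncture, we prove that these wild Hitchin characters are matrix coefficients of $ST^kS$ in a finite-dimensional projective representation of ${\rm SL}(2,\mathbb Z)$. The rank one case is a conjecture of Koz\c{c}az, Shakirov and Yan. For Coxeter slopes we show that the characters specialize to the modular data of $W$-algebra minimal models. This establishes in all ADE types the relation found in rank one by Fredrickson, Pei, Yan and Ye.
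\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a simple and simply-connected complex group of rank $r$, with Lie algebra $\g$, Weyl group $W$, roots $\Delta$, exponents $e_1,\dots,e_r$ and Coxeter number $h$. Let $Q^\vee\subset P^\vee$ be the coroot and coweight lattices, and let $\rho^\vee$ be half the sum of the positive coroots. We normalize the invariant form so that short coroots have norm squared $2$.

Fix a positive fraction $\nu=d/m$ in lowest terms. We assume that $\nu$ is an \emph{elliptic slope}: $m$ is the order of a regular element of $W$, in the sense of \cite{Sp}, which fixes no non-zero vector. Then $m$ divides none of the $e_i$. The slopes with $m=h$ are the \emph{Coxeter slopes}.

Let $M_\nu$ be the moduli space of $G$-Higgs bundles on $\mathbb P^1$ with a single pole at $\infty$, where the eigenvalues of the Higgs field grow like $z^\nu dz$. It is defined in Section \ref{Mod}. It carries a determinant line bundle $L$, and an action of $\C^*$ which rotates $\mathbb P^1$ and rescales the Higgs field. We write $\dim_u$ for the character of a $\C^*$-module and $\chi_u$ for the equivariant Euler characteristic. The series $\dim_uH^0(M_\nu,L^k)$ is the \emph{wild Hitchin character}. In rank one the following is known.

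\begin{thm}[Fredrickson--Pei--Yan--Ye]\label{T1}
Let $G={\rm SL}(2,\C)$ and $\nu=(2N+1)/2$. Then $u^{kN(N+1)/2}\chi_u(M_\nu,L^k)$ equals
\[
\sum_{i=0}^N\frac{u^{ki(i+1)/2}}{\prod_{l=1}^i(1-u^{2(N+l+1)})(1-u^{1-2l})\prod_{l=i+1}^N(1-u^{2l+1})(1-u^{2(N-l+1)})}.
\]
Up to a phase, its value at $u=e^{2\pi i/(2N+3)}$ is the vacuum entry of $ST^kS$ for the $(2,2N+3)$ Virasoro minimal model.
\end{thm}

For Higgs bundles with at most tame poles, the Hitchin character was determined in \cite{AGP,HL}, using the index formula of \cite{TW}. Theorem \ref{T1} was found in \cite{FPYY} as an instance of a proposed general relation between wild Hitchin characters and the vertex algebras of Argyres--Douglas theories; see also \cite{DGNPY}. Koz\c{c}az, Shakirov and Yan \cite{KSY} conjectured that the sum in Theorem \ref{T1} is a matrix coefficient of the modular group for \emph{every} $u$, with $S$ and $T$ supplied by refined Chern--Simons theory \cite{AS}. They checked this for $N\le5$. In higher rank, fixed points were matched with modules over $W$-algebras in \cite{FN,SXY1}, and the modular data of these algebras were related to double affine Hecke algebras in \cite{SXY2}.

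To state the general formula, consider the multiset of positive integers
\[
B=\{de_i-mj\ :\ 1\le i\le r,\ 1\le j\le\lfloor\nu e_i\rfloor\},
\]
and put
\[
\delta=|B|,\qquad c_\nu=\prod_{b\in B}\frac1{(1-u^{b+d+m})(1-u^{-b})}.
\]
Write $(a;q)_l=\prod_{n=0}^{l-1}(1-aq^n)$. For a dominant coweight $\lambda$ define
\[
x_\lambda=q^\lambda t^{\rho^\vee},\qquad \gamma_\lambda=q^{(\lambda,\lambda)/2}\,t^{(\lambda,\rho^\vee)},
\]
\begin{equation}\label{w}
w(\lambda)=\prod_{\alpha>0}t^{-\alpha(\lambda)}\,
\frac{1-t^{\hgt\alpha}q^{\alpha(\lambda)}}{1-t^{\hgt\alpha}}\,
\frac{(t^{\hgt\alpha+1};q)_{\alpha(\lambda)}}{(qt^{\hgt\alpha-1};q)_{\alpha(\lambda)}}.
\end{equation}
We set $w(\lambda)=0$ if $\lambda$ is not dominant. Let $W_\nu$ be the stabilizer of $\nu\rho^\vee$ in $W_{\rm aff}=W\ltimes Q^\vee$. Throughout, $\lim$ denotes the limit $(q,t)\to(u^m,u^{-d})$.

Let $E_0$ be the fibre at $0\in\mathbb P^1$ of the universal bundle. For a representation $V$ of $G$ with character $f$, put
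\[
J_k(f)=\chi_u\bigl(M_\nu,L^k\otimes E_0(V^*)\bigr).
\]
Our first result is the following \emph{Verlinde formula for wild Higgs bundles}.

\begin{thm}\label{T2}
For every integer $k$,
\begin{equation}\label{main}
J_k(f)=c_\nu\sum_{O\in W_\nu\backslash Q^\vee}\ \lim\ \sum_{\lambda\in O}w(\lambda)\,\gamma_\lambda^k\,f(x_\lambda).
\end{equation}
Each limit exists and only finitely many are non-zero. For $k\ge1$ the higher cohomology of $L^k$ vanishes, and
\[
\dim_uH^0(M_\nu,L^k)=J_k(1)=\frac{N_k(u)}{\prod_{b\in B}(1-u^{b+d+m})},
\]
where $N_k$ is a Laurent polynomial with non-negative integer coefficients.
\end{thm}

When $m\ne h$, the fixed points in $M_\nu$ need not be isolated and individual terms $w(\lambda)$ may have poles in the limit. The poles cancel within each orbit $O$.

We next add a tame puncture. Let $P_\nu$ be the moduli space with a Borel structure and a nilpotent residue at $0$, and with eigenvalues growing like $z^\nu dz/z$. A weight $\varpi$ of the affine Lie algebra determines a line bundle $L_\varpi$ on $P_\nu$. For an element $a=(\alpha,n)$ of the affine root lattice, write $[a]=t^{\hgt\alpha}q^{-n}$.

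\begin{thm}\label{T3}
If $\varpi$ is regular and dominant, then $L_\varpi$ has no higher cohomology, and $\dim_uH^0(P_\nu,L_\varpi)$ equals
\[
\prod_{b\in B}\frac1{(1-u^{b+d})(1-u^{-b})}
\sum_{O\in W_\nu\backslash W_{\rm aff}}\lim\ \sum_{y\in O}\,[y\varpi-\varpi]
\prod_{\substack{a>0\\ y^{-1}a<0}}\frac{t^{-1}-[-a]}{1-t^{-1}[-a]}.
\]
\end{thm}

We now turn to the modular group. Let $\mathbb F=\bigcup_n\mathbb Q(u^{1/n})$, and let $R$ be the ring of characters of $G$ with coefficients in $\mathbb F$. Let $C:f\mapsto f^*$ be the linear involution which dualizes representations.

\begin{definition}
The \emph{wild Verlinde algebra} $\V_\nu$ is the quotient of $R$ by the radical of the Euler pairing $\langle f,g\rangle=J_0(fg)$.
\end{definition}

\begin{thm}\label{T4}
Let $G$ be simply-laced and let $\nu$ be any elliptic slope. Then $\V_\nu$ is a non-zero finite-dimensional Frobenius algebra. After a quadratic extension of scalars, it carries invertible self-adjoint operators $S$ and $T$, commuting with $C$, such that
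\[
\langle T^kf,g\rangle=J_k(fg),\qquad S^2=C,\qquad (ST)^3=\text{scalar}\cdot S^2 .
\]
The vacuum $v_0=S(1)$ satisfies $fv_0=f(x_0)v_0$ and $Tv_0=v_0$. For all $k\ge1$,
\[
\dim_uH^0(M_\nu,L^k)=\langle v_0,\,ST^kS\,v_0\rangle .
\]
\end{thm}

For Coxeter slopes, $S$ and $T$ are the refined Chern--Simons matrices. In particular, Theorem \ref{T4} contains the conjecture of \cite{KSY}. For these slopes we can also specialize to a root of unity.

\begin{thm}\label{T5}
Let $G$ be simply-laced, $\nu=d/h$ and $p=d+h$. Let $S^{\mathcal W}$ and $T^{\mathcal W}$ be the modular matrices of the $(h,p)$ minimal model of the principal $W$-algebra of $\g$, and let $c$ be its central charge. For $k\ge1$, the rational function $\dim_uH^0(M_\nu,L^k)$ is regular at $u=e^{2\pi i/p}$, and its value there is
\[
e^{2\pi ikc/24}\bigl(S^{\mathcal W}(T^{\mathcal W})^kS^{\mathcal W}\bigr)_{00}.
\]
\end{thm}

The proofs depend on the construction of the moduli spaces by Bezrukavnikov, Boixeda Alvarez, McBreen and Yun \cite{BBMY}, and on Cherednik's Gaussian summation formula \cite{Ch2}. As in \cite{AGP,HL}, we reduce the index on the Higgs moduli space to indices of tautological classes that come from the stack of bundles. The description of the fixed loci as Hessenberg varieties is due to \cite{GKM,OY}.

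As an abstract algebra, $\V_\nu$ turns out to be the quotient of $R$ by the radical of Cherednik's evaluation pairing. Modular actions on such quotients belong to his theory of perfect representations \cite{Ch3}, and Varagnolo and Vasserot \cite{VV} related these representations to affine Springer fibres. What we add is that the Frobenius trace is the Euler characteristic on $M_\nu$, and that the Gaussian is the determinant line bundle. We do not treat non-elliptic slopes.

Section \ref{Mod} describes the moduli spaces. Theorems \ref{T2} and \ref{T3} are proved in Sections \ref{Pf} and \ref{Par}, and Theorem \ref{T4} in Section \ref{Modular}. Section \ref{Cox} concerns Coxeter slopes and Theorem \ref{T5}. In Section \ref{SL2} we work out rank one and deduce the conjecture of \cite{KSY}.

\section{The moduli spaces of wild Higgs bundles}\label{Mod}

Grade $\g[z^{\pm1}]=\bigoplus_j\g_j$ by giving $Xz^n$ the degree $d\hgt\alpha+mn$ when $X$ has weight $\alpha\in\Delta\cup\{0\}$. Let $\g_{\le j}\subset\g((z^{-1}))$ be the completed sums. For $j<0$, let $G_{\le j}$ be the corresponding pro-unipotent group.

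Let $e+\bigoplus_i\C v_i$ be the Kostant slice, where $e$ is the sum of the simple root vectors and $v_i$ has height $-e_i$. Let $F_i$ be the invariant polynomial of degree $e_i+1$ with $F_i(e+\sum a_lv_l)=a_i$. Since $m$ is a regular number, we can choose constants $a_i$ such that
\[
\psi=e+\sum_{m\mid e_i+1}a_i\,z^{\nu(e_i+1)}v_i\ \in\ \g_d
\]
is regular semisimple. Its centralizer $\mathfrak z$ is graded. Let $K_n$ be the pro-unipotent group with Lie algebra $\g_{\le-n}+\mathfrak z_{<0}$.

Let $(\Psi,n)$ be either $(\psi,d)$ or $(z\psi,d+m)$. Let $\mathcal P(\Psi)$ classify $G$-bundles on $\mathbb P^1$ with a $K_n$-level structure at $\infty$, a Borel reduction at $0$ and a Higgs field. At $\infty$ the Higgs field must lie in $(\Psi+\g_{\le0})\,dz/z$. At $0$ it has at most a simple pole, with residue in the nilradical. The group $\C^*$ acts through the grading, combined with the rescaling that fixes $\Psi$.

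\begin{thm}[Bezrukavnikov--Boixeda Alvarez--McBreen--Yun]\label{TB}
$\mathcal P(\Psi)$ is a smooth algebraic space of pure dimension $\frac nm|\Delta|-r$, with a symplectic form of weight $n$. Its Hitchin map is proper. The natural map from the affine Springer fibre of $\Psi$ in the affine flag variety to the central Hitchin fibre is a universal homeomorphism.
\end{thm}

In \cite{BBMY} the grading is normalized by $\rho^\vee/m$ instead of $\nu\rho^\vee$. The two gradings are conjugate under the extended affine Weyl group, because they induce conjugate principal automorphisms of $\g$ of order $m$ \cite{RLYG}.

We put $P_\nu=\mathcal P(\psi)$. The space $M_\nu$ classifies $G$-bundles with a $K_{d+m}$-level structure at $\infty$ and a Higgs field $\Phi\,dz$, where $\Phi$ is regular on $\mathbb A^1$ and lies in $\psi+\g_{\le-m}$ at $\infty$. In both spaces, $o$ denotes the trivial bundle with the Higgs field given by $\psi$.

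The central extension of the loop group splits canonically in negative degrees. Hence the ample generator of the Picard group of the affine Grassmannian $\Gr$ descends to the stack of bundles with $G_{\le-1}$-level structure. Its pull-back to $M_\nu$ is $L$. The bundles $L_\varpi$ come from the affine flag variety in the same way. We let $\C^*$ act trivially on the fibres over $o$.

By \cite{Sp}, the residues of the $e_i$ modulo $m$ are symmetric under negation. They are non-zero, so $2\delta=\nu|\Delta|-r$.

\begin{prop}\label{geom}
The space $M_\nu$ is smooth of pure dimension $2\delta$, and the square of its canonical bundle is trivial. Its Hitchin map $\pi:M_\nu\to A$ is projective and flat, and $L$ is $\pi$-ample. The base $A$ is an affine space with coordinates of weights $b+d+m$, $b\in B$. The affine Springer fibre $\Gr_\psi$ maps homeomorphically onto $\pi^{-1}(0)$. The weights of $T_o^*M_\nu$ are $b+d+m$ and $-b$, for $b\in B$.
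\end{prop}

\begin{proof}
The closed locus in $\mathcal P(z\psi)$ where the residue vanishes is a flag bundle over $M_\nu$. The automorphism group of a point of $M_\nu$ lies in $K_{d+m}$, so it is unipotent and fixes a flag at $0$. By Theorem \ref{TB} it is trivial. The same theorem shows that $\pi$ is proper and identifies its central fibre with $\Gr_\psi$.

Deformations are controlled by the two-term complex of sheaves given by $\operatorname{ad}\Phi$. Near $\infty$ it is $\mathfrak k\to\g_{\le-m}$, where $\mathfrak k=\operatorname{Lie}K_{d+m}$. The residue pairing matches $\g_j$ with $\g_{-m-j}$, so the Serre dual complex is $\g_{\le-1}\to\mathfrak k^\perp$ near $\infty$. It contains the first complex. The graded pieces of the quotient are
\[
\operatorname{ad}\psi:(\g/\mathfrak z)_j\longrightarrow(\mathfrak z^\perp)_{j+d},\qquad -d-m<j<0,
\]
and these maps are isomorphisms. The deformation complex is therefore self-dual. Since its $H^0$ vanishes, so does its $H^2$, and $M_\nu$ is smooth. Self-duality also trivializes the square of the canonical bundle. It shows that the cotangent weights at a fixed point are symmetric under $a\mapsto d+m-a$. Comparing Euler characteristics of deformation complexes gives
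\[
\dim M_\nu=\dim\mathcal P(z\psi)-|\Delta|=2\delta.
\]

The polynomial $F_i(\Phi)-F_i(\psi)$ involves only the powers $z^j$ with $mj\le de_i-m$. Their coefficients are the coordinates on $A$, and they have the stated weights. Adding the corresponding terms $z^jv_i$ to $\psi$ defines a section of $\pi$ through $o$. Hence the weights $b+d+m$ occur in $T_o^*M_\nu$. By symmetry so do the weights $-b$, which accounts for all $2\delta$ of them.

The proper variety $\pi^{-1}(0)$ lies in the Bia\l ynicki-Birula cells that correspond to the non-positive cotangent weights. By the same symmetry these cells have dimension at most $\delta$. Also, $L$ is ample on $\pi^{-1}(0)$. Both properties of a fibre are open in $A$, and $\C^*$ contracts $A$ to $0$, so they hold for every fibre. Thus $L$ is $\pi$-ample. Finally, $\pi$ is an equidimensional map of smooth varieties, so it is flat.
\end{proof}

\section{Proof of the Verlinde formula for wild Higgs bundles}\label{Pf}

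Let $k\ge1$. By Proposition \ref{geom} and the relative Kodaira vanishing theorem, $R^i\pi_*L^k=0$ for $i>0$. As $A$ is affine, $L^k$ has no higher cohomology. As $\pi$ is flat, $\pi_*L^k$ is locally free. So $H^0(M_\nu,L^k)$ is a free graded $\C[A]$-module of finite rank. This proves the last assertion of Theorem \ref{T2}.

For \eqref{main} we localize twice. The proof of Theorem \ref{T4} will need all components of the affine Grassmannian $\Gr'$ of the adjoint group, so we include them now. A point $y\in\Gr'$ determines a lattice $\Lambda=\operatorname{Ad}(y)\g[[z]]$. We write $\Lambda^o=\g[[z]]$.

Let a two-dimensional torus $\mathbb T$ act on the loop algebra so that $Xz^n$ has character $t^{-\hgt\alpha}q^n$. Our $\C^*$ is the subtorus $(q,t)=(u^m,u^{-d})$. We pass to finite covers of these tori when fractional weights occur.

Let $G_0$ be the connected reductive group with Lie algebra $\g_0$. Its Weyl group is $W_\nu$. The components of the $\C^*$-fixed locus of $\Gr'$ are flag varieties $Y_O$ of $G_0$, indexed by $O\in W_\nu\backslash P^\vee$. The $\mathbb T$-fixed points of $Y_O$ are the points $z^{-\lambda}$ with $\lambda\in O$. On $Y_O$ the lattice $\Lambda$ is graded, and its pieces $\Lambda_j$ are $\mathbb T$-equivariant vector bundles.

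The affine Springer fibre meets $Y_O$ in the zero locus $H_O$ of the section of $\g_d/\Lambda_d$ given by $\psi$. This section is transverse to the zero section. Indeed, the cokernel of its derivative is dual to $\mathfrak z\cap\Lambda_{-m-d}$. An element $X$ of this space is semisimple. The functions $F_i(X)$ have negative degree and are regular at $0$, so they vanish. Hence $X=0$.

On $Y_O$ consider the virtual bundle
\[
N_O=\sum_{j\ne0}(\Lambda^o_j-\Lambda_j)+t\sum_{j\ne d}(\Lambda_j-\Lambda_j^o).
\]
The sums are finite, and no term has $\C^*$-weight zero. For a $\mathbb T$-equivariant bundle $\E$ on $Y_O$, define
\[
\mathcal D_O(\E)=\chi_u\bigl(H_O,\ \E\otimes\lambda_{-1}(N_O^*)^{-1}\bigr).
\]

\begin{lemma}\label{loc}
Let $\E_\lambda$ be the character of the fibre of $\E$ at $z^{-\lambda}$. Then
\[
\mathcal D_O(\E)=\lim\sum_{\lambda\in O}w(\lambda)\,\E_\lambda .
\]
\end{lemma}

\begin{proof}
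The subvariety $H_O$ need not be $\mathbb T$-stable, but the terms of its Koszul resolution are $\mathbb T$-equivariant. Consider therefore
\[
\chi_{\mathbb T}\Bigl(Y_O,\ \E\otimes\lambda_{-1}\bigl((t\,\g_d/\Lambda_d)^*\bigr)\otimes\lambda_{-1}(N_O^*)^{-1}\Bigr).
\]
This rational function of $(q,t)$ is regular at the generic point of the subtorus $\C^*$, because $N_O$ has no weight zero part. Its restriction to $\C^*$ is $\mathcal D_O(\E)$.

Now localize with respect to $\mathbb T$. The tangent bundle of $Y_O$ is $\g_0/\Lambda_0$. So the point $z^{-\lambda}$ contributes
\begin{equation}\label{term}
\E_\lambda\cdot
\frac{\lambda_{-1}\bigl((t\,\g_d/\Lambda^o_d)^*\bigr)}{\lambda_{-1}\bigl((\g_0/\Lambda_0^o)^*\bigr)}\cdot
\frac{\lambda_{-1}\bigl((\Lambda-\Lambda^o)^*\bigr)}{\lambda_{-1}\bigl(t^{-1}(\Lambda-\Lambda^o)^*\bigr)} .
\end{equation}

Consider the first fraction, and let $s\ge1$. The factor $1-(t^mq^d)^s$ occurs in the numerator once for each root of height $ms+1$, and in the denominator once for each root of height $ms$. There are no other factors. The number of roots of height $j$ is $\#\{i:e_i\ge j\}$, and no exponent equals $ms$. So the first fraction is $1$.

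At $z^{-\lambda}$ the lattice $\Lambda$ contains $X_\alpha z^n$ exactly when $n\ge-\alpha(\lambda)$. No factor in the denominator of the second fraction vanishes identically. If $\lambda$ is not dominant, some simple root vector lies in $\Lambda^o$ but not in $\Lambda$, and it puts the factor $1-t^{-1}t=0$ in the numerator. If $\lambda$ is dominant, a positive root of height $j$ with $\alpha(\lambda)=l$ contributes, together with its negative,
\[
\prod_{n=1}^{l}\frac{1-t^jq^n}{1-t^{j-1}q^n}\ \prod_{n=0}^{l-1}\frac{1-t^{-j-1}q^{-n}}{1-t^{-j}q^{-n}}
=t^{-l}\,\frac{1-t^jq^l}{1-t^j}\,\frac{(t^{j+1};q)_l}{(qt^{j-1};q)_l}.
\]
So the second fraction is $w(\lambda)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
The fixed locus of $M_\nu$ is smooth and lies in $\pi^{-1}(0)$. By Proposition \ref{geom} it is the disjoint union of the smooth varieties $H_O$ with $O\subset Q^\vee$. In particular, only finitely many of these are non-empty.

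The deformation complexes at a point of $H_O$ and at $o$ differ only in the lattice at $0$. Hence, in $\C^*$-equivariant K-theory,
\[
TM_\nu|_{H_O}=T_oM_\nu+(\Lambda^o-\Lambda)+t(\Lambda-\Lambda^o).
\]
The moving part of this class is $T_oM_\nu+N_O$, and $\lambda_{-1}(T_o^*M_\nu)^{-1}=c_\nu$. The localization theorem \cite{Th} applies because $\pi$ is proper and $\C[A]$ is positively graded. It gives
\[
J_k(f)=c_\nu\sum_{O\subset Q^\vee}\mathcal D_O\bigl(L^k\otimes E_0(V^*)\bigr).
\]
At $z^{-\lambda}$ the fibre of $E_0(V^*)$ has character $f(x_\lambda)$. The fibre of $L$ is dual to an extremal weight line of the basic representation, and has character $\gamma_\lambda$. Lemma \ref{loc} now gives \eqref{main}.
\end{proof}

\section{Proof of the Verlinde formula with a tame puncture}\label{Par}

By Theorem \ref{TB}, $P_\nu$ is smooth and symplectic of dimension $2\delta$, with a proper Hitchin map. Now $F_i(\Phi)-F_i(\psi)$ involves the powers $z^j$ with $0<mj\le de_i$, where the Higgs field is $\Phi\,dz/z$. So the coordinates on the base have weights $b+d$. The Kostant slice again provides a section through $o$. Since the symplectic form has weight $d$, the cotangent weights at $o$ are $b+d$ and $-b$. This gives the prefactor in Theorem \ref{T3}.

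The bundle $L_\varpi$ is ample on the affine flag variety, hence on the central fibre, hence on every fibre. Its higher cohomology vanishes as in Section \ref{Pf}.

A point of the affine flag variety determines an Iwahori subalgebra $\Lambda$ with nilradical $\Lambda^+$. We repeat the localization, with $\Lambda^+$ in place of $\Lambda$ in every term that carries the factor $t$. The fixed loci are the zero loci of $\psi$ in $\g_d/\Lambda_d^+$. They are cut out transversally, since $\mathfrak z\cap\Lambda_{-d}=0$ by the same argument as before. The first fraction in \eqref{term} is unchanged, so it equals $1$.

At the $\mathbb T$-fixed point $y\in W_{\rm aff}$, both $\Lambda$ and $\Lambda^+$ lose the roots $a>0$ with $y^{-1}a<0$ and gain their negatives. Each such root contributes
\[
\frac{1-[-a]}{1-t^{-1}[-a]}\cdot\frac{1-t^{-1}[a]}{1-[a]}=\frac{t^{-1}-[-a]}{1-t^{-1}[-a]}
\]
to the second fraction. The fibre of $L_\varpi$ at $y$ has character $[y\varpi-\varpi]$. This proves Theorem \ref{T3}. \qed

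\section{The wild Verlinde algebra and the modular group}\label{Modular}

From now on $G$ is simply-laced. We identify weights with coweights and write $Q$, $P$ and $\rho$.

We recall the facts we need from \cite{Ch1,Mac}. There is a ring homomorphism $f\mapsto D_f$ from characters to operators on characters. These Macdonald operators are triangular for the dominance order. Their matrix entries are Laurent polynomials in fractional powers of $q$ and $t$. For generic $(q,t)$ they have an eigenbasis $P_a$, indexed by dominant weights, with
\[
D_fP_a=f(x_a)P_a,\qquad P_a(x_0)=1,\qquad P_a(x_b)=P_b(x_a).
\]
Moreover $P_a^*=P_{a^*}$, and $P_a$ is unchanged under $(q,t)\mapsto(q^{-1},t^{-1})$. Hence the \emph{evaluation pairing} $\{f,g\}=(D_fg)(x_0)$ is symmetric, and it satisfies
\begin{equation}\label{ev}
\{f,P_b\}=f(x_b),\qquad \{f,D_{f'}g\}=\{ff',g\}.
\end{equation}

The following is the Jackson sum form of the difference Macdonald--Mehta identity \cite{Ch2,Ch3}.

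\begin{thm}[Cherednik]\label{TC}
For $0<q<1$, generic $t$ and dominant weights $a,b$,
\[
\sum_{\lambda\in P}w(\lambda)\gamma_\lambda P_a(x_\lambda)P_b(x_\lambda)
=\gamma_a^{-1}\gamma_b^{-1}P_a(x_b^{-1})\sum_{\lambda\in P}w(\lambda)\gamma_\lambda .
\]
\end{thm}

We must pass to $(q,t)=(u^m,u^{-d})$, where both $w(\lambda)$ and $P_a$ may have poles. Fix a transcendental $u\in(0,1)$, so that $\mathbb F\subset\C$. Put $q=u^m$ and $t=q^\kappa$, with $\kappa$ in a small disc around $-\nu$.

The map $\xi\mapsto q^\xi$ is injective on a thin $W$-invariant strip around the real part of the Cartan subalgebra. Let $U$ be the image of this strip in $G/\!/G\cong\C^r$. It is open and contains all the $x_\lambda$. The Gaussian
\[
\Gamma(q^\xi)=q^{((\xi,\xi)-\kappa^2(\rho,\rho))/2}
\]
is a nowhere vanishing holomorphic function on $U$, and $\Gamma(x_\lambda)=\gamma_\lambda$.

\begin{lemma}\label{dist}
Let $O\in W_\nu\backslash P$ and let $\varphi$ be holomorphic on $U$. The limit
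\[
\mathcal D_O(\varphi)=\lim\sum_{\lambda\in O}w(\lambda)\varphi(x_\lambda)
\]
exists and depends only on a finite jet of $\varphi$ at one point. Only finitely many $\mathcal D_O$ are non-zero. Their sum over the orbits in a coset of $Q$ does not depend on the coset.
\end{lemma}

\begin{proof}
Each component of $\Gr'$ is a quotient of $G((z))$ by a conjugate of $G[[z]]$, so it carries the bundles $E_0(V^*)$. By Lemma \ref{loc}, the limit exists when $\varphi$ is a character.

At $\kappa=-\nu$ all the $x_\lambda$ with $\lambda\in O$ have the same image $x_O$ in $U$. The $w(\lambda)$ have poles of finite order there. So the limit is zero if $\varphi$ vanishes to high order at $x_O$. Any $\varphi$ is the sum of such a function and a linear combination of characters. This proves the first claim.

Let $Z$ be the centralizer of $\psi$ in the adjoint group over $\C((z))$. It is an anisotropic maximal torus. Its group of points meets every component of the adjoint loop group, since tori over $\C((z))$ have trivial $H^1$. The neutral component of this group of points is pro-unipotent, so each of its components contains a $\C^*$-fixed element.

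Such an element preserves $\psi$ and the grading. It therefore carries the varieties $H_O$ in $\Gr$ isomorphically onto those in another component of $\Gr'$. It respects the bundles $\Lambda_j$ and the adjoint form of $E_0$, and hence the equivariant Chern characters of the $E_0(V^*)$. By Riemann--Roch, the remaining claims hold for characters. They then hold for all $\varphi$.
\end{proof}

Thus $J_0$ extends to holomorphic functions on $U$, and it depends only on finitely many jets. By \eqref{main},
\[
J_k(f)=J_0(\Gamma^kf).
\]
It follows that $\V_\nu$ is finite-dimensional. It is non-zero because $J_k(1)\ne0$ for large $k$. Let $T$ be multiplication by $\Gamma$ on $\V_\nu\otimes\C$. It is invertible and satisfies $\langle T^kf,g\rangle=J_k(fg)$. In particular, it is defined over $\mathbb F$.

\begin{prop}\label{rel}
At $(q,t)=(u^m,u^{-d})$, the evaluation pairing and the Euler pairing have the same radical. Define $S$ on $\V_\nu$ by $\langle Sf,g\rangle=\{f,g\}$. Then $\zeta=J_1(1)$ is non-zero, and
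\begin{equation}\label{one}
T\,(S^{-1}TS)\,T=\zeta\,CS .
\end{equation}
\end{prop}

\begin{proof}
The Macdonald operators preserve finite-dimensional subspaces which exhaust $R\otimes\C$. On each of these their joint spectrum lies in $U$. Holomorphic functional calculus therefore defines an invertible operator $\tau=D_{1/\Gamma}$, which is holomorphic in $\kappa$ on the whole disc. For generic $\kappa$ we have $\tau P_a=\gamma_a^{-1}P_a$. So Theorem \ref{TC} says that, for all $f,g\in R$,
\[
\sum_{\lambda\in P}w(\lambda)\gamma_\lambda f(x_\lambda)g(x_\lambda)=\{\tau f,\tau g^*\}\sum_{\lambda\in P}w(\lambda)\gamma_\lambda .
\]

The zeros of the factors in \eqref{w} form a discrete set of values of $\kappa$. On a small circle around $-\nu$, the weight $w(\lambda)$ grows at most exponentially in $|\lambda|$, while $\gamma_\lambda$ has Gaussian decay. Both series thus converge absolutely and uniformly on the circle. Group their terms into $W_\nu$-orbits. By Lemma \ref{dist} each group is holomorphic inside the circle. By the maximum principle the grouped series converge uniformly there. We evaluate at $\kappa=-\nu$ and multiply by $c_\nu/|P/Q|$. Lemma \ref{dist} gives
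\begin{equation}\label{mehta}
J_1(fg)=\zeta\,\{\tau f,\tau g^*\}.
\end{equation}
Since $J_1$ is not identically zero, $\zeta\ne0$.

By \eqref{ev}, the radical of the evaluation pairing is stable under all the $D_f$. It is then stable under $\tau^{\pm1}$, because these operators agree with suitable $D_f$ on each of the finite-dimensional subspaces above. The form $J_1(fg)$ has the same radical as the Euler pairing, because $\Gamma$ is invertible. So \eqref{mehta} shows that the two radicals coincide. Hence $S$ is well defined, invertible and self-adjoint.

By \eqref{ev}, $SD_fS^{-1}$ is multiplication by $f$. Therefore $\tau=S^{-1}T^{-1}S$ on $\V_\nu$. The involution $\lambda\mapsto\lambda^*$ preserves $w(\lambda)$ and $\gamma_\lambda$, so $C$ is self-adjoint and commutes with $S$ and $T$. Now \eqref{mehta} reads
\[
\langle Tf,g\rangle=\zeta\{T^{-1}\tau f,Cg\}=\zeta\langle CST^{-1}\tau f,g\rangle .
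\]
Thus $T=\zeta\,CST^{-1}\tau$, which is \eqref{one}.
\end{proof}

The remaining relation comes from Serre duality, which we read off from the formula.

\begin{proof}[Proof of Theorem \ref{T4}]
Let the bar denote the automorphism $u\mapsto u^{-1}$ of $\mathbb F$. Let $\iota$ be the semilinear involution of $R$ which inverts $u$ and dualizes representations. The weight $w(\lambda)$ is invariant under $(q,t)\mapsto(q^{-1},t^{-1})$. Also $\overline{c_\nu}=\epsilon\,c_\nu$, where $\epsilon=u^{\delta(d+m)}$. So \eqref{main} gives
\[
\overline{J_k(f)}=\epsilon\,J_{-k}(\iota f).
\]
For generic $(q,t)$, the corresponding involution sends $P_b$ to $P_{b^*}$. The first identity in \eqref{ev} then gives $\overline{\{f,g\}}=\{\iota f,C\iota g\}$, and this persists under specialization. Hence $\iota$ acts on $\V_\nu$, and
\[
\iota T\iota=T^{-1},\qquad \iota S\iota=\epsilon^{-1}CS .
\]
Conjugate \eqref{one} by $\iota$ and put $\zeta'=\bar\zeta/\epsilon$. We obtain
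\[
\bigl(T(S^{-1}TS)T\bigr)^{-1}=\zeta'S.
\]
Multiplying this by \eqref{one} gives $\zeta\zeta'\,S^2=C$. Substituting $S^{-1}=\zeta\zeta'CS$ into \eqref{one} gives $\zeta'\,TSTST=S$. Hence $\zeta'(ST)^3=S^2$.

Rescale $S$ by $\sqrt{\zeta\zeta'}$, so that $S^2=C$, and put $v_0=S(1)$. Then $\langle v_0,g\rangle$ is a non-zero constant times $g(x_0)$. So $fv_0=f(x_0)v_0$, and $Tv_0=\Gamma(x_0)v_0=v_0$. Finally $Sv_0=1$, and therefore
\[
\langle v_0,ST^kSv_0\rangle=\langle1,T^k1\rangle=J_k(1).\qedhere
\]
\end{proof}

\section{Coxeter slopes and minimal models}\label{Cox}

Let $m=h$, and let $\theta$ be the highest root. No root has height divisible by $h$, so $W_\nu$ is trivial. In particular the points $x_\lambda$, $\lambda\in Q$, are pairwise non-conjugate. At $(q,t)=(u^h,u^{-d})$ the only factor in \eqref{w} that can vanish is $1-t^hq^d$. It occurs exactly when $(\theta,\lambda)>d$. Put
\[
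\Sigma_d=\{\lambda\in Q\text{ dominant}:(\theta,\lambda)\le d\}.
\]
Then Theorem \ref{T2} becomes
\begin{equation}\label{cox}
J_k(1)=c_\nu\sum_{\lambda\in\Sigma_d}w(\lambda)\,u^{k\left(h(\lambda,\lambda)/2-d(\lambda,\rho)\right)}.
\end{equation}

The algebra $\V_\nu$ consists of all functions on $\Sigma_d$. Dividing the characteristic function of $\lambda$ by $\sqrt{c_\nu w(\lambda)}$ gives an orthonormal basis, in which $T=\operatorname{diag}(\gamma_\lambda)$. The vacuum is proportional to the basis vector with $\lambda=0$.

For $\lambda\in\Sigma_d$ the monic Macdonald polynomial is regular at $(u^h,u^{-d})$, since the points $x_\mu$ are distinct. Its value at $x_0$ is
\[
t^{-(\lambda,\rho)}\prod_{\alpha>0}\frac{(t^{\hgt\alpha+1};q)_{(\alpha,\lambda)}}{(t^{\hgt\alpha};q)_{(\alpha,\lambda)}}
\]
by \cite{Ch1}, and this is non-zero. So $P_\lambda$ is regular too. By \eqref{ev}, $\langle SP_\lambda,g\rangle$ is a constant times $g(x_\lambda)$. Hence
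\[
(S^{-1})_{\lambda\mu}=\text{constant}\cdot\sqrt{w(\lambda)}\sqrt{w(\mu)}\;P_\lambda(x_\mu).
\]
Up to orientation and scalars, these are the refined Chern--Simons matrices of \cite{AS}, truncated by the relation $t^hq^d=1$.

\begin{proof}[Proof of Theorem \ref{T5}]
We use the following facts from \cite{FKW,Ar}. The simple modules of the $(h,p)$ minimal model are indexed by the dominant weights of level $d$, modulo the action of the centre. Since $d$ is prime to $|P/Q|$, the set $\Sigma_d$ is a system of representatives. The matrix $S^{\mathcal W}$ is symmetric, $T^{\mathcal W}$ is diagonal, and
\[
T^{\mathcal W}_{\lambda\lambda}=e^{2\pi i(h_\lambda-c/24)},\qquad
h_\lambda=\frac{h(\lambda,\lambda)/2-d(\lambda,\rho)}p,
\]
\[
(S^{\mathcal W}_{0\lambda})^2=p^{-r}\prod_{\alpha>0}4\sin^2\frac{\pi h(\lambda+\rho,\alpha)}p .
\]

Set $u=e^{2\pi i/p}$. Then $t=q=e^{2\pi ih/p}$ is a primitive $p$-th root of unity, and $\gamma_\lambda=e^{2\pi ih_\lambda}$. For $\lambda\in\Sigma_d$ we have $(\lambda+\rho,\alpha)<p$ for every positive root $\alpha$. So no denominator in \eqref{w} vanishes, and
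\[
w(\lambda)=\prod_{\alpha>0}\frac{|1-q^{(\lambda+\rho,\alpha)}|^2}{|1-q^{\hgt\alpha}|^2}.
\]

Put $n_i=\lfloor pe_i/h\rfloor=e_i+\lfloor\nu e_i\rfloor$, so that $n_i<p$. For $b=de_i-hj$ we have $u^{-b}=q^{e_i+j}$. Therefore
\[
c_\nu^{-1}=\prod_i\prod_{n=e_i+1}^{n_i}|1-q^n|^2,\qquad
\prod_{\alpha>0}|1-q^{\hgt\alpha}|^2=\prod_i\prod_{n=1}^{e_i}|1-q^n|^2 .
\]
The symmetry $e_i\leftrightarrow h-e_i$ of the exponents exchanges $n_i$ with $p-1-n_i$. Since $|1-q^n|=|1-q^{p-n}|$, the product of the two expressions is
\[
\prod_i\prod_{n=1}^{p-1}|1-q^n|=p^r.
\]
Hence $c_\nu w(\lambda)=(S^{\mathcal W}_{0\lambda})^2$, and the theorem follows from \eqref{cox}.
\end{proof}

\section{The modular representation for ${\rm SL}(2,\C)$}\label{SL2}

Let $G={\rm SL}(2,\C)$ and $d=2N+1$, so that $q=u^2$ and $t=u^{-d}$. Identify dominant weights with integers $n\ge0$. Then
\[
w(n)=t^{-n}\,\frac{1-tq^n}{1-t}\,\frac{(t^2;q)_n}{(q;q)_n},\qquad\gamma_n=u^{-n(d-n)/2},
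\]
\[
c_\nu^{-1}=\prod_{l=1}^N(1-u^{2(N+l+1)})(1-u^{1-2l}).
\]
The points $x_n$ and $x_{d-n}$ are conjugate and belong to different cosets of $Q$. So $w(n)=w(d-n)$ by Lemma \ref{dist}, and we may index our basis by $n=0,\dots,N$. With $l=N-n$,
\[
\frac{w(n+1)}{w(n)}=\frac{(1-u^{2(N+l+1)})(1-u^{1-2l})}{(1-u^{2l+1})(1-u^{2(N-l+1)})}.
\]
Thus \eqref{cox} recovers the sum $\mathcal I_k$ of Theorem \ref{T1}, with $i=N-n$.

Since $t^2=q^{-d}$, the $q$-binomial theorem gives
\[
\sum_{n=0}^dw(n)=\frac{(t;q)_d-t\,(qt;q)_d}{1-t}=2\prod_{l=1}^N(1-u^{2l-1})(1-u^{1-2l}).
\]
Consequently
\[
\langle v_0,v_0\rangle=J_0(1)=\prod_{l=1}^N\frac{1-u^{2l-1}}{1-u^{2(N+l+1)}} .
\]

Here $C=1$, so $S^2=1$. The diagonal matrix $\mathcal T$ of \cite{KSY} has entries proportional to $u^{n(2N+1-n)/2}$. It is therefore a scalar multiple of $T^{-1}$, and $(S\mathcal T)^3$ is a scalar by Theorem \ref{T4}. The same theorem gives $J_k(1)=J_0(1)\,(S^{-1}T^kS)_{00}$. We conclude that, for all $N$ and $k$,
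\[
\mathcal I_k=u^{kN(N+1)/2}\prod_{l=1}^N\frac{1-u^{2l-1}}{1-u^{2l+2N+2}}\ \bigl(S^{-1}\mathcal T^{-k}S\,\mathcal T^k\bigr)_{00}.
\]
This is the identity conjectured in \cite[Section 3.2]{KSY}, with $S$ the truncated refined Chern--Simons matrix.

\begin{thebibliography}{DGNPY}

\bibitem[AS]{AS} M.~Aganagic and S.~Shakirov, \emph{Knot homology and refined Chern--Simons index}, Comm. Math. Phys. {\bf 333} (2015).

\bibitem[AGP]{AGP} J.~E.~Andersen, S.~Gukov and D.~Pei, \emph{The Verlinde formula for Higgs bundles}, {\tt arXiv:1608.01761}.

\bibitem[Ar]{Ar} T.~Arakawa, \emph{Rationality of $W$-algebras: principal nilpotent cases}, Ann. of Math. {\bf 182} (2015).

\bibitem[BBMY]{BBMY} R.~Bezrukavnikov, P.~Boixeda Alvarez, M.~McBreen and Z.~Yun, \emph{Non-abelian Hodge moduli spaces and homogeneous affine Springer fibers}, {\tt arXiv:2209.14695}.

\bibitem[C1]{Ch1} I.~Cherednik, \emph{Macdonald's evaluation conjectures and difference Fourier transform}, Invent. Math. {\bf 122} (1995).

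\bibitem[C2]{Ch2} I.~Cherednik, \emph{Difference Macdonald--Mehta conjecture}, Internat. Math. Res. Notices (1997), no.~10.

\bibitem[C3]{Ch3} I.~Cherednik, \emph{Double affine Hecke algebras}, Cambridge University Press, 2005.

\bibitem[DGNPY]{DGNPY} M.~Dedushenko, S.~Gukov, H.~Nakajima, D.~Pei and K.~Ye, \emph{3d TQFTs from Argyres--Douglas theories}, J. Phys. A {\bf 53} (2020).

\bibitem[FN]{FN} L.~Fredrickson and A.~Neitzke, \emph{Moduli of wild Higgs bundles on $\mathbb{CP}^1$ with $\C^\times$-actions}, Math. Proc. Cambridge Philos. Soc. {\bf 171} (2021).

\bibitem[FPYY]{FPYY} L.~Fredrickson, D.~Pei, W.~Yan and K.~Ye, \emph{Argyres--Douglas theories, chiral algebras and wild Hitchin characters}, JHEP {\bf 01} (2018) 150.

\bibitem[FKW]{FKW} E.~Frenkel, V.~Kac and M.~Wakimoto, \emph{Characters and fusion rules for $W$-algebras via quantized Drinfeld--Sokolov reduction}, Comm. Math. Phys. {\bf 147} (1992).

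\bibitem[GKM]{GKM} M.~Goresky, R.~Kottwitz and R.~MacPherson, \emph{Purity of equivalued affine Springer fibers}, Represent. Theory {\bf 10} (2006).

\bibitem[HL]{HL} D.~Halpern-Leistner, \emph{The equivariant Verlinde formula on the moduli of Higgs bundles}, with an appendix by C.~Teleman, {\tt arXiv:1608.01754}.

\bibitem[KSY]{KSY} C.~Koz\c{c}az, S.~Shakirov and W.~Yan, \emph{Argyres--Douglas theories, modularity of minimal models and refined Chern--Simons}, {\tt arXiv:1801.08316}.

\bibitem[M]{Mac} I.~G.~Macdonald, \emph{Affine Hecke algebras and orthogonal polynomials}, Cambridge University Press, 2003.

\bibitem[OY]{OY} A.~Oblomkov and Z.~Yun, \emph{Geometric representations of graded and rational Cherednik algebras}, Adv. Math. {\bf 292} (2016).

\bibitem[RLYG]{RLYG} M.~Reeder, P.~Levy, J.-K.~Yu and B.~Gross, \emph{Gradings of positive rank on simple Lie algebras}, Transform. Groups {\bf 17} (2012).

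\bibitem[SXY1]{SXY1} P.~Shan, D.~Xie and W.~Yan, \emph{Mirror symmetry for circle compactified 4d $\mathcal N=2$ SCFTs}, preprint (2023).

\bibitem[SXY2]{SXY2} P.~Shan, D.~Xie and W.~Yan, \emph{Verlinde algebras for $W$-algebras with boundary admissible levels}, preprint (2024).

\bibitem[S]{Sp} T.~A.~Springer, \emph{Regular elements of finite reflection groups}, Invent. Math. {\bf 25} (1974).

\bibitem[TW]{TW} C.~Teleman and C.~Woodward, \emph{The index formula for the moduli of $G$-bundles on a curve}, Ann. of Math. {\bf 170} (2009).

\bibitem[T]{Th} R.~W.~Thomason, \emph{Une formule de Lefschetz en K-th\'eorie \'equivariante alg\'ebrique}, Duke Math. J. {\bf 68} (1992).

\bibitem[VV]{VV} M.~Varagnolo and E.~Vasserot, \emph{Finite-dimensional representations of DAHA and affine Springer fibers: the spherical case}, Duke Math. J. {\bf 147} (2009).

\end{thebibliography}
\end{document}
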